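# Factoring specialized resultants: all powers of a linear space, and the matroid hypergeometric system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We factor the resultant of an arbitrary projective variety on any linear family of systems spanned by rank-one systems. We then extend the Briand–Kayser–Weigert factorization of matroid determinants to every nonzero integer power and to arbitrary pairs of realizations of a matroid. This proves both conjectures of their paper. We also compute the characteristic cycle of the matroid hypergeometric system for nonresonant parameters, and its singular locus for all parameters.

## 1. Known and new results

Let $K$ be an algebraically closed field and $E$ a set of size $n$. Products and powers of vectors are coordinatewise. Identities between resultants hold up to a nonzero scalar.

For an irreducible affine cone $V$ of dimension $r\ge1$, let $\operatorname{Res}_{V,k}$ be the resultant of $r$ forms of degree $k$ on $V$. This is the Chow form of the $k$-th Veronese embedding of $\mathbb PV$, and has total degree $rk^{r-1}\deg V$. Write $\operatorname{Res}_V=\operatorname{Res}_{V,1}$.

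Let $L\subset K^E$ be an $r$-dimensional subspace whose matroid $M$ is loopless and has $c$ components. We use the following notation.

- $L_F$ is the projection of $L$ to $K^F$, and $L/F=\{u\in L:u_F=0\}$.
- $L^q$ is the closure of $\{u^q:u\in L\cap (K^*)^E\}$.
- $\mu$ is the Möbius function of the lattice of flats, and $\mu^+(M)=|\mu(\emptyset,E)|$.
- $\beta$ is the beta invariant and $\chi$ the characteristic polynomial. Connected flats are nonempty.

For an $r\times E$ matrix $B$ with row space $W$, put
$$\mathcal E_{L,W,q}(z)=\operatorname{Res}_{L^q}(B\operatorname{diag}z),\qquad \mathcal E_{L,q}=\mathcal E_{L,L,q}.$$

### 1.1 Previous work

Gelfand, Kapranov and Zelevinsky factored $\operatorname{Res}_V(B\operatorname{diag}z)$ when $V$ is toric and $B$ is its exponent matrix [GKZ, Ch. 10]. For toric $V$ and other matrices, Checa and Kaihnsa [CK] determine when solvability in the torus is a hypersurface condition.

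Matsubara-Heo and Telen [MT] introduced $\mathcal E_{L,-2}$ and found its radical. The strongest factorization of matroid determinants known to me is due to Briand, Kayser and Weigert [BKW, Theorem 1.1]. In characteristic zero and for $k\ge2$,
$$\mathcal E_{L,-k}=\prod_{F\text{ connected flat}}\Delta(L_F^{1-k})^{\,k^{r-\operatorname{rk}F-c+1}\mu^+(M/F)},$$
where $\Delta(X)$ is the equation of the dual hypersurface of $X$. Their proof uses the discriminant degrees computed in [BKW2]. They leave the cases $q=-1$ and $q\ge2$ open [BKW, Conjectures 4.3 and 4.5].

In [MT] it is also shown that the singular locus of the matroid hypergeometric system lies in $\{\mathcal E_{L,-2}=0\}$, and equality is conjectured.

### 1.2 Arbitrary varieties and matrices

Let $V$ be an irreducible cone of dimension $r$. Let $f=(f_i)_{i\in E}$ be forms of degree $k\ge 1$ with no common zero on $V\setminus0$. Let $B$ be any $r\times E$ matrix, with columns $b_i$ and column rank function $\rho$. Put
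$$g(x,z)=\sum_{i\in E}z_if_i(x)b_i,\qquad \mathcal R(z)=\operatorname{Res}_{V,k}\big(g(\cdot,z)\big).$$

A *stratum with support $F$* is an irreducible component $Z$ of $\{x\in V:\operatorname{supp}f(x)=F\}$. Consider the Rado-type condition
$$\dim Z\le\rho(F)\quad\text{for every stratum }Z\text{ with support }F.\tag{R}$$
Call $Z$ *tight* if $\dim Z=\rho(F)$. Let $Y_Z\subset V\times K^E$ be the closure of $\{(x,z):x\in Z,\ g(x,z)=0\}$.

For tight $Z\ne0$, define a polynomial $R_Z$ by $\operatorname{div}R_Z=\pi_*[\mathbb PY_Z]$, where $\pi:\mathbb PV\times K^E\to K^E$ is the projection. If the Hadamard product $\overline{f_F(Z)^{-1}\cdot\ker B_F}\subset K^F$ is a hypersurface, then $R_Z$ is its irreducible equation raised to the degree of $\pi|_{\mathbb PY_Z}$. Otherwise $R_Z=1$.

Let $(\mathcal O,\mathfrak m)$ be the local ring of $V$ along a tight stratum $Z$, and put $I_Z=(f_i:i\notin F)\subset\mathcal O$. Let $\mathcal O'$ be $\mathcal O[z_i:i\notin F]$ localized at the extension of $\mathfrak m$. Let $\bar b_i$ be the image of $b_i$ in $K^r/\langle b_j:j\in F\rangle$. Define $e_Z$ as the Samuel multiplicity of the ideal of $\mathcal O'$ generated by the coordinates of
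$$\bar g=\sum_{i\notin F}z_if_i\bar b_i .$$

**Theorem A.** In any characteristic:

1. $\mathcal R\ne0$ if and only if (R) holds.
2. If (R) holds, the numbers $e_Z$ are well defined and
$$\mathcal R=\prod_{Z\ne0\text{ tight}}R_Z^{\,e_Z}.$$
3. In that case $e_Z\ge e(I_Z)\ge\operatorname{mult}_ZV$. The first inequality is an equality exactly when the fibre cone
$$N_Z=\operatorname{Spec}\bigoplus_j I_Z^j/\mathfrak mI_Z^j\subset\mathbb A^{E\setminus F}_{K(Z)}$$
satisfies (R) over $\overline{K(Z)}$, for the coordinate functions and the vectors $\bar b_i$.

In this generality, different strata may contribute the same prime factor. For powers of linear spaces they do not, and the exponents are explicit.

### 1.3 All powers and all pairs of realizations

**Theorem B.** Let $L,W$ be any two realizations of the loopless matroid $M$. Let $q$ be an integer that is nonzero in $K$. For each connected flat $F$, the variety $\overline{L_F^{-q}\cdot W_F^\perp}\subset K^F$ is a hypersurface. Its irreducible equation $\Delta_F$ involves every $z_i$ with $i\in F$.

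1. If $q=-k\le-2$, then
$$\mathcal E_{L,W,q}=\prod_{F\text{ connected flat}}\Delta_F^{\,k^{r-\operatorname{rk}F-c+1}\mu^+(M/F)},\qquad \deg\Delta_F=k^{\operatorname{rk}F-1}\beta(M|F).$$
2. If $q=-1$, then $\mathcal E_{L,W,q}=\prod_F\Delta_F^{\,\beta(M|F)\mu^+(M/F)/\deg\Delta_F}$, over connected flats. For $W=L$ this reads
$$\mathcal E_{L,-1}=\prod_{F\text{ connected flat}}\Big(\sum_{i\in F}z_i\Big)^{\beta(M|F)\,\mu^+(M/F)}.$$
3. If $q=k\ge1$, then
$$\mathcal E_{L,W,q}=\prod_{C\text{ component of }M}\Delta_C^{\,k^{r-\operatorname{rk}C-c+1}},\qquad \deg\Delta_C=(\operatorname{rk}C)\,k^{\operatorname{rk}C-1}.$$

If $W=L$ and $q+1\neq0$ in $K$, then $\Delta_F=\Delta(L_F^{q+1})$.

The formula of [BKW] is the case $W=L$, $\operatorname{char}K=0$ of part 1. Parts 2 and 3 prove their two conjectures. For $W\ne L$ the factors no longer come as dual varieties, so we replace biduality by a deletion–contraction argument. The exponents $\beta\mu^+$ in part 2 are those of the Schechtman–Varchenko determinant; see [BV].

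### 1.4 The hypergeometric system

Let $K=\mathbb C$ and $\nu\in\mathbb C^E$, and write $|\nu|=\sum\nu_i$. We use the following presentation of the matroid hypergeometric system, normalized to annihilate the Euler integrals of [MT, §1]. The module $\mathcal M_\nu$ is the quotient of the Weyl algebra $\mathbb C\langle z,\partial\rangle$ by the left ideal generated by
$$h(\partial)\ \ \big(h\in I(L^{-1})\big),\qquad \sum_iw_i(z_i\partial_i^2-\nu_i\partial_i)\ \ (w\in L),\qquad \sum_iz_i\partial_i-r-|\nu|.$$

Call $\nu$ *nonresonant* if $\sum_{i\notin F}\nu_i\notin\mathbb Z$ for every flat $F\ne E$. Let $x_i$ be the symbol of $\partial_i$. For a flat $F$, let $Y_F$ be the closure of
$$\{(x,z):x\in L^{-1},\ \operatorname{supp}x=F,\ zx^2\in L^\perp\}.$$

**Theorem C.** For nonresonant $\nu$, the module $\mathcal M_\nu$ is simple, with characteristic cycle
$$\sum_{F\text{ flat}}(-2)^{r-\operatorname{rk}F}\chi_{M/F}(1/2)\,[Y_F].$$
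In particular, its holonomic rank is $(-2)^r\chi_M(1/2)$. For every $\nu$, these positive coefficients are lower bounds for the multiplicities, and the singular locus is exactly $\{\mathcal E_{L,-2}=0\}$.

The last assertion is the equality conjectured in [MT], with no genericity assumption.

## 2. Proof of Theorem A

Suppose that $s$ functions, or sections of line bundles, $h=(h_1,\dots,h_s)$ on a variety vanish in codimension $s$. Write $[h]$ for the intersection product of their divisors. Its coefficient along a component is the Samuel multiplicity of $(h)$ there [F, §7.1]. Intersections with Cartier divisors commute with each other and with proper push-forward, as classes on the intersection of the supports [F, §§2.3–2.4].

**Lemma 1.** Let $V$ be any closed cone, $f$ as in §1.2, and $b_i$ any vectors. For general $z$, the system $g(\cdot,z)$ has no zero on $V\setminus0$ if and only if (R) holds.

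*Proof.* Over a stratum $Z$ with support $F$, the zero set of $g$ is a vector bundle of rank $n-\rho(F)$. Hence $Y_Z$ is irreducible and
$$\dim Y_Z=n+\dim Z-\rho(F).\tag{1}$$
Under (R), the zero set in $\mathbb PV\times K^E$ has dimension at most $n-1$, so it does not dominate $K^E$.

Conversely, suppose $\dim Z>\rho(F)$. On the cone $\overline Z$ the system amounts to $\rho(F)$ homogeneous equations. These have a nonzero solution for every $z$. ∎

This proves part 1.

**Lemma 2.** Let $h$ be $r$ forms of degree $k$ on the irreducible $r$-dimensional cone $V$, depending linearly on $z\in K^m$. Suppose $\operatorname{Res}_{V,k}(h)\ne0$ and $h$ vanishes in codimension $r$ on $\mathbb PV\times K^m$. Then
$$\operatorname{div}\operatorname{Res}_{V,k}(h)=\pi_*[h].$$
In particular, if $d_f$ is the degree of $\mathbb PV\to\mathbb Pf(V)$ and $U$ is an $r\times E$ matrix of variables, then
$$\operatorname{Res}_{V,k}(Uf)=\operatorname{Res}_{f(V)}(U)^{d_f}.\tag{2}$$

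*Proof.* The zero scheme of the universal system is a vector bundle over $\mathbb PV$. By a standard property of Chow forms, it maps birationally onto the resultant hypersurface. So the formula holds for the universal system.

Take the product with $K^m$ and intersect both sides with the linear equations of the graph of $z\mapsto h(\cdot,z)$. The commutation rules give the formula in $A_{m-1}(\{\operatorname{Res}_{V,k}(h)=0\})$. This group is free on the irreducible components, so the formula holds for cycles.

For (2), the zero scheme of $Uf$ is the pullback of the universal one for $f(V)$. It maps onto the latter with degree $d_f$. ∎

Assume (R). Every component of $\{g=0\}\subset V\times K^E$ has dimension at least $n$. By (1), the components are exactly the $Y_Z$ with $Z$ tight. We claim that
$$[g]=\sum_{Z\text{ tight}}e_Z[Y_Z].\tag{3}$$

Choose $J\subset F$ such that $b_J$ is a basis of $\langle b_F\rangle$. Choose coordinates on $K^r$ in which $b_J$ consists of the first unit vectors. Near $Z$ the $f_j$, $j\in J$, are units. The first $|J|$ equations therefore express $z_J$ as regular functions of $x$ and $z_{E\setminus J}$.

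These equations cut out, with multiplicity one, a copy of an open subset of $V\times K^{E\setminus J}$. There $Y_Z$ is generically $Z\times K^{E\setminus J}$, and the remaining equations are $\bar g=0$. The unused variables $z_{F\setminus J}$ do not affect multiplicities. This proves (3), and Lemma 2 gives part 2.

For part 3, the inequalities follow from $(\bar g)\subset I_Z\mathcal O'\subset\mathfrak m\mathcal O'$. The ring $\mathcal O'$ is a local ring of a variety, so it is formally equidimensional. By Rees's theorem [HS, Theorem 11.3.1], $e_Z=e(I_Z)$ if and only if $(\bar g)$ is a reduction of $I_Z\mathcal O'$.

This holds if and only if the linear forms induced by $\bar g$ vanish only at the vertex of the fibre cone [HS, §8.2]. That cone is $N_Z$ with the indeterminates $z_i$ adjoined to its ground field. Lemma 1 finishes the proof. ∎

**Example (the toric case).** Let $V$ be toric with exponent vectors $b_i$, let $f_i=x_i$, and let $\operatorname{char}K=0$. The strata are the torus orbits. All are tight, and $I_Z=\mathfrak m$.

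Suppose $N_Z$ has a point with support $G$. Each $\alpha\in\mathbb Z^G$ with $\sum\alpha_ib_i\in\mathbb Zb_F$ gives a relation $x^{\alpha^+}=(\text{unit})\,x^{\alpha^-}$ in $\mathcal O$. The two degrees agree, since otherwise the monomial of lower degree would vanish on $N_Z$. So $x^\alpha$ is constant on the points of $N_Z$ with support $G$. This gives (R) for $N_Z$, whence $e_Z=\operatorname{mult}_ZV$. Together with biduality, this recovers the factorization of [GKZ].

**Example (strict inequality).** Take $V=\{x_0x_3=x_1x_2\}$ and $g=(z_0x_0,\ z_1x_1+z_2x_2,\ z_3x_3)$. Then $\mathcal R=z_0^2z_1z_2z_3^2$. Along the punctured $x_0$-axis $V$ is smooth, yet $e_Z=2$. So in general the exponents are not local multiplicities of $V$.

## 3. Multiplicities and degrees for powers of linear spaces

We use the following standard fact.

> $(*)$ Let $(\mathcal O,\mathfrak m)$ be Noetherian local of dimension $s$. Suppose the degree-$k$ classes of $h_1,\dots,h_s\in\mathfrak m^k$ generate an ideal of finite colength in $\operatorname{gr}_{\mathfrak m}\mathcal O$. Then $e((h))=k^se(\mathfrak m)$.

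Indeed, Nakayama's lemma gives $\mathfrak m^N=(h)\mathfrak m^{N-k}$ for large $N$, so $(h)$ is a reduction of $\mathfrak m^k$.

Proudfoot and Speyer [PS] proved the following over any field.

- The ideal of $L^{-1}$ is generated by the polynomials $h_C=\sum_{i\in C}a_i\prod_{j\in C\setminus i}x_j$, one for each circuit relation $\sum_{i\in C}a_iu_i=0$ on $L$.
- The strata of $L^{-1}$ are $S_F=\{u^{-1}:u\in L_F\cap(K^*)^F\}$, where $F$ ranges over the flats.
- $\deg L^{-1}=\mu^+(M)$.

The next lemma is a form of the tangent cone computation in [SSV]. We include a proof valid in all characteristics.

**Lemma 3.** The local ring $\mathcal O$ of $L^{-1}$ along $S_F$ has maximal ideal $\mathfrak m=(x_i:i\notin F)$, and
$$\operatorname{gr}_{\mathfrak m}\mathcal O=K(S_F)\otimes_KK[(L/F)^{-1}].$$
Hence $e(\mathfrak m)=\mu^+(M/F)$.

*Proof.* A circuit not contained in $F$ has at least two elements outside $F$. So setting $x_i=0$ for $i\notin F$ leaves exactly the prime ideal of $L_F^{-1}$. This identifies $\mathfrak m$.

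A circuit relation of $L/F$ lifts to a relation $\sum_{i\in C}a_iu_i=\sum_{i\in F}d_iu_i$ on $L$. Thus, in $\mathcal O$,
$$h_C=\Big(\sum_{i\in F}d_i/x_i\Big)\prod_{i\in C}x_i\in\mathfrak m^{|C|}.$$
Since $\deg h_C=|C|-1$, we get a surjection $K(S_F)\otimes K[(L/F)^{-1}]\to\operatorname{gr}_{\mathfrak m}\mathcal O$. The source is a domain and both rings have dimension $r-\operatorname{rk}F$. So the map is an isomorphism. ∎

**Proposition 4.** Let $V=L^{-1}$ and $f_i=x_i^k$, and let $B$ be arbitrary. Then (R) says that $\operatorname{rk}F\le\rho(F)$ for all flats $F$. If it holds, each tight stratum satisfies
$$e_{S_F}=k^{r-\operatorname{rk}F}\mu^+(M/F).$$

*Proof.* The first assertion holds because $\dim S_F=\operatorname{rk}F$. If $S_F$ is tight and $G\supset F$ is a flat, then $\operatorname{rk}G-\operatorname{rk}F\le\rho(G)-\rho(F)$. So (R) holds for $(L/F)^{-1}$, the forms $x_i^k$ and the vectors $\bar b_i$. By Lemmas 1 and 3, $(*)$ applies to $\bar g$ in $\mathcal O'$. ∎

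From now on $W$ realizes $M$, $q\neq 0$ in $K$, and $k=|q|$. We apply Theorem A with $f_i=x_i^k$, taking $V=L^{-1}$ if $q<0$ and $V=L$ if $q>0$.

The $k$-th power map of the torus is an étale Galois cover. Its degree on $L$, or on $L^{-1}$, is the number of diagonal matrices of $k$-th roots of unity that preserve $L$. Decomposing $L$ into eigenspaces shows that these are the matrices constant on each component of $M$. Projectively this gives $d_f=k^{c-1}$, so by (2)
$$\mathcal R=\mathcal E_{L,W,q}^{\;k^{c-1}}.\tag{4}$$

Write $R_M$ for the polynomial $R_Z$ of the open stratum, suppressing $L,W,q$. Its divisor is the push-forward of the closure of
$$\{([u],z):u\in L\cap(K^*)^E,\ zu^q\in W^\perp\}.$$
If $M$ is disconnected, we can rescale $u$ on one component without changing $z$. The fibres then have positive dimension, so $R_M=1$. We also put $R_N=1$ for matroids $N$ with loops. Minors carry the induced pairs of realizations.

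**Negative powers.** Every $S_F$ is tight and $R_{S_F}=R_{M|F}$. Hence
$$\mathcal R=\prod_{F\text{ connected flat}}R_{M|F}^{\;k^{r-\operatorname{rk}F}\mu^+(M/F)}.\tag{5}$$

We find the degrees by reversing the Möbius inversion in [BKW]. Put $b(\emptyset)=0$ and $b(F)=(-1)^{\operatorname{rk}F}k^{1-\operatorname{rk}F}\deg R_{M|F}$. Comparing degrees in (5) for the restriction to a flat $G$ gives
$$(\operatorname{rk}G)\,\mu(\emptyset,G)=\sum_{F\le G}b(F)\mu(F,G).$$
Sum over all $G$. The right side becomes $b(E)$. The left side becomes $(-1)^r\beta(M)$, by Crapo's formula [C]. Therefore
$$\deg R_M=k^{r-1}\beta(M)\qquad(q<0).\tag{6}$$
For $k=1$ and $W=L$, this is the critical point count of Varchenko and Orlik–Terao [OT].

We recall two more facts from [C]. A loopless nonempty matroid is connected if and only if $\beta>0$. If $i$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\setminus i)+\beta(M/i)$. In particular, when $M$ is connected and $n\ge3$, at least one of $M\setminus i$ and $M/i$ is connected.

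**Positive powers.** A stratum of $L$ with support $F$ has dimension $r-\operatorname{rk}(E\setminus F)\le\operatorname{rk}F$. So (R) holds, and the tight strata correspond to the unions $F$ of components.

For such $F$ we have $L=L_F\oplus L_{E\setminus F}$ and $\operatorname{gr}\mathcal O=K(L_F)\otimes K[L_{E\setminus F}]$. Lemma 1 for $L_{E\setminus F}$ and $(*)$ give $e_Z=k^{r-\operatorname{rk}F}$. Hence
$$\mathcal R=\prod_{C\text{ component}}R_{M|C}^{\;k^{r-\operatorname{rk}C}}.\tag{7}$$
For connected $M$, the polynomial $R_M=\mathcal R$ is thus the classical resultant of the $r$ forms $\sum z_iu_i^kb_i$ on $L$. Its degree is $rk^{r-1}$.

## 4. Irreducibility, and the proof of Theorem B

Let $M$ be connected. By §3, $R_M$ is nonconstant, so $R_M=\Delta^\delta$, where $\Delta$ is the irreducible equation of $\overline{L^{-q}\cdot W^\perp}$. For $n\ge2$, the number $\delta$ is the degree onto its image of
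$$\Phi:\mathbb PL\times\mathbb PW^\perp\dashrightarrow\mathbb P(K^E),\qquad([u],[v])\mapsto[u^{-q}v].$$
We show that $\delta=1$ unless $q=-1$.

**Lemma 5.** If $q=-k<0$, $M$ is connected and $n\ge3$, then
$$R_M|_{z_i=0}=R_{M\setminus i}\,R_{M/i}^{\,k}.$$

A related degeneration for $W=L$ and $k=2$ appears in [BB].

*Proof.* Let $\tilde\Phi$ be the morphism induced by $\Phi$ on the normalized closure of its graph. The image is not contained in $\{z_i=0\}$, because $M$ has no loops or coloops. By the projection formula,
$$\operatorname{div}(R_M|_{z_i=0})=\tilde\Phi_*\tilde\Phi^*\{z_i=0\}.$$

Suppose $M\setminus i$ is connected. Then $\{v_i=0\}$ is a divisor on which no other coordinate of $u$ or $v$ vanishes identically. So $\Phi$ is regular at its generic point, and $z_i$ vanishes there to order one. The restriction of $\Phi$ is the corresponding map for $(L_{E\setminus i},W_{E\setminus i})$. This divisor contributes $R_{M\setminus i}$.

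Suppose $M/i$ is connected. In the same way, $z_i$ vanishes to order $k$ along $\{u_i=0\}$. There $\Phi$ restricts to the map for $(L/i,W/i)$, because $W^\perp$ projects isomorphically onto $(W/i)^\perp$. This divisor contributes $R_{M/i}^k$.

All other contributions are effective, so the right side divides the left side. By (6) and the recursion for $\beta$, the degrees agree. ∎

The next lemma is due to Murty. We include a proof.

**Lemma 6.** Suppose $M$ is connected, $n\ge3$, and no $M\setminus i$ is connected. Then $M$ has a cocircuit of size two.

*Proof.* Choose a maximal nonempty proper subset $X$ with $M|X$ connected. Then $|E\setminus X|\ge2$. If a circuit $C$ meets both $X$ and $E\setminus X$, then $M|(X\cup C)$ is connected, so $C\supsetneq E\setminus X$. Such a circuit exists, so $E\setminus X$ is independent. Hence every circuit contains or misses $E\setminus X$. Any two elements of $E\setminus X$ therefore form a cocircuit. ∎

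**Proposition 7.** If $M$ is connected and $q\ne-1$, then $R_M$ is irreducible and $\partial R_M/\partial z_l\ne0$ for all $l\in E$.

*Proof.* We induct on $n$, over all connected matroids and all pairs of realizations. For $q\le-2$ we also prove:

> $(\dagger)$ Connected matroids on $E$ with proportional polynomials $R$ have equal rank.

For $n\le2$ the rank is one, and $R_M=\sum z_iu_i^qb_i$ has nonzero coefficients. Let $n\ge3$.

*Step 1: negative powers.* Let $q=-k\le-2$. Write $P=R_{M\setminus i}$ and $Q=R_{M/i}$. By induction each is irreducible or $1$, and they are not both $1$. They are coprime by $(\dagger)$, since the two minors have different ranks.

As $k\ge2$, the polynomial $R_M|_{z_i=0}=PQ^k$ determines $P$ and $Q$. It therefore determines the rank of $M\setminus i$ or of $M/i$, and hence that of $M$. This proves $(\dagger)$.

Given $l$, choose $i\ne l$. Then
$$\partial_l(PQ^k)=Q^{k-1}(Q\,\partial_lP+kP\,\partial_lQ).$$
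If $P\ne1$, this is nonzero because $P\nmid Q\,\partial_lP$. If $P=1$, it is nonzero because $k\,\partial_lQ\ne0$. So $\partial_lR_M\ne0$.

If some $M\setminus i$ is connected, then $\Delta^\delta|_{z_i=0}$ has the simple factor $P$. So $\delta=1$ in that case.

*Step 2: positive powers.* Let $q=k\ge1$, so that $R_M$ is a classical resultant. Choose a basis $J\ni l$ and set $z_i=0$ for $i\notin J$. The resultant becomes $\prod_{j\in J}z_j^{k^{r-1}}$, so $\partial_lR_M\ne0$.

If some $M\setminus i$ is connected, then $R_M|_{z_i=0}=R_{M\setminus i}$ is irreducible. So again $\delta=1$.

*Step 3: no deletion is connected.* By Lemma 6, there is $w\in L$ with support $\{i,j\}$. The matroid $M/i$ is connected. Let $\mathbb F$ be the function field of the image of $\Phi$, viewed inside that of $\mathbb PL\times\mathbb PW^\perp$.

Put $z=u^{-q}v$ and differentiate $\Delta(z)=0$ with respect to $u$ in the direction $w$. Since $q\ne0$ in $K$,
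$$\frac{w_i}{u_i}\,z_i\,\partial_i\Delta(z)+\frac{w_j}{u_j}\,z_j\,\partial_j\Delta(z)=0.$$
By Steps 1 and 2, both partial derivatives are nonzero polynomials. They have smaller degree than $\Delta$, so they are nonzero on $\{\Delta=0\}$. Hence $\tau=u_i/u_j$ lies in $\mathbb F$.

Put $u'=u-(u_i/w_i)w\in L/i$. Then
$$u'_j=(1-\tau w_j/w_i)\,u_j,\qquad u'_l=u_l\quad(l\ne i,j).$$
The pair $(u',v_{E\setminus i})$ is a generic point of $L/i\times(W/i)^\perp$. In particular $u'_j\ne0$.

The point $[(u')^{-q}v_{E\setminus i}]$ is obtained from $[z_{E\setminus i}]$ by multiplying one coordinate by an element of $\mathbb F$. It is therefore defined over $\mathbb F$. By induction the map $\Phi$ for $M/i$ is birational onto its image, so $[u']$ is defined over $\mathbb F$.

From $[u']$ and $\tau$ we recover $[u]$, and then $[v]=[u^qz]$. Thus $\delta=1$. ∎

**Proof of Theorem B.** For $q\neq-1$, Proposition 7 gives $R_{M|F}=\Delta_F$ and shows that every variable of $F$ occurs. Parts 1 and 3 follow from (4)–(7).

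For $q=-1$, equation (6) gives $R_{M|F}=\Delta_F^{\beta(M|F)/\deg\Delta_F}$. Substituting in (5) gives part 2. Every variable of $F$ occurs, by Lemma 5 and induction. If $W=L$, the hypersurface $\overline{L_F\cdot L_F^\perp}$ lies in the hyperplane $\sum_{i\in F}z_i=0$, so it equals that hyperplane.

Finally, suppose $q+1\ne0$ in $K$. The tangent space of $L_F^{q+1}$ at a general point $u^{q+1}$ is $u^qL_F$, whose annihilator is $u^{-q}L_F^\perp$. So for $W=L$ our hypersurface is the dual variety of $L_F^{q+1}$. ∎

## 5. Proof of Theorem C

We use standard facts on holonomic modules from [HTT]. Steps 1 and 2 follow the pattern of the nonresonant toric case [GKZ2]. The number $(-2)^r\chi_M(1/2)$ is the reciprocal maximum likelihood degree of [EFSS], and Step 3 is a version of their count for cycles.

**Fourier transform.** Apply the anti-isomorphism $\partial_i\mapsto x_i$, $z_i\mapsto\partial_{x_i}$. It turns $\mathcal M_\nu$ into a cyclic right module $\mathcal N_\nu$. Its defining right ideal is generated by $I(L^{-1})$ and
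$$P_w=\sum_iw_i(x_i^2\partial_{x_i}-\nu_ix_i),\qquad\Theta_0=\sum_ix_i\partial_{x_i}-r-|\nu|.$$

The original ideal is homogeneous for $\deg z_i=1$, $\deg\partial_i=-1$. In a homogeneous operator, the terms of top degree in $\partial$ are those of top degree in $z$. So $\mathcal M_\nu$ and $\mathcal N_\nu$ have the same characteristic ideal in $\mathbb C[x,z]$.

The symbols of the generators show that the characteristic variety lies in
$$\{x\in L^{-1},\ zx^2\in L^\perp\}=\bigcup_FY_F.$$
Here $Y_F$ is the closure of the conormal bundle of $S_F$. In particular, $\mathcal N_\nu$ is holonomic.

Let $j:T\hookrightarrow\mathbb C^E$ be the torus, and let $dt$ be a constant volume form on $L$. In the coordinates $u=x^{-1}$ we have $P_w=-u^{-\nu}\partial_wu^\nu$, where $\partial_w$ is the derivative in the direction $w$. The form $u^\nu dt$ is killed by every $P_w$, and by $\Theta_0$ because it is homogeneous of degree $r+|\nu|$.

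Therefore $\mathcal L_\nu:=\mathcal N_\nu|_T$ is the direct image of the rank-one connection $u^\nu\omega_{S_E}$ under the closed embedding $S_E\subset T$. It is simple and regular, with dual $\mathcal L_{-\nu}$.

In Steps 1–3, $\nu$ is nonresonant.

**Step 1: $\mathcal N_\nu$ has no nonzero quotient $\mathcal Q$ supported outside $T$.**

The support of such a $\mathcal Q$ is a union of strata $S_F$. Choose $F\ne E$ maximal among them. Work on $\Omega=\{x_i\ne0\text{ for }i\in F\}$, where the support is exactly $S_F$.

Choose a basis $J$ of $F$, and $w^a\in L$ for $a\in J$ with $w^a_{a'}=\delta_{aa'}$ for $a'\in J$. Put $\phi=\sum_{a\in J}w^a/x_a$. Define
$$y_i=1/x_i-\phi_i\quad(i\in F\setminus J),\qquad y_i=x_i\quad(i\notin F).$$
Then $(x_J,y)$ are coordinates on $\Omega$, and $S_F=\{y=0\}$.

The generator of $\mathcal Q$ is killed by
$$\Theta=\Theta_0-\sum_{a\in J}P_{w^a}x_a^{-1}=\eta+\gamma,$$
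where
$$\eta=\sum_i(x_i-\phi_ix_i^2)\partial_{x_i},\qquad\gamma=|J|-r-\sum_i\nu_i(1-\phi_ix_i).$$
On $S_F$, the function $\gamma$ is the constant $\gamma_0=|J|-r-\sum_{i\notin F}\nu_i\notin\mathbb Z$. In the new coordinates,
$$\eta=\sum_{i\notin F}(y_i-\phi_iy_i^2)\partial_{y_i}-\sum_{i\in F\setminus J}y_i\partial_{y_i}.$$

By Kashiwara's equivalence, $\mathcal Q|_\Omega=\bigoplus_\alpha\mathcal Q_0\,\partial_y^\alpha$, where $\mathcal Q_0$ is killed by all $y_i$. Filter by $|\alpha|$. Multiplication by $y_i$ lowers the filtration, and $y_i\partial_{y_i}$ acts on the $\alpha$-summand by $\alpha_i$.

So $\Theta$ acts on the associated graded module diagonally, with eigenvalues in $\gamma_0+\mathbb Z$. It is therefore injective. Since it kills the generator, $\mathcal Q|_\Omega=0$, a contradiction.

**Step 2: $\mathcal N_\nu\cong j_*\mathcal L_\nu$, and this module is simple.**

The module $j_*\mathcal L_\nu$ is the increasing union of the submodules generated by $u^{\nu+m\mathbf 1}dt$, $m\ge0$. It is holonomic, so it equals one of them. It is thus a quotient of $\mathcal N_{\nu+m\mathbf1}$, whose parameter is also nonresonant.

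By Step 1, $j_*\mathcal L_\nu$ equals the simple module $j_{!*}\mathcal L_\nu$. Applying this to $-\nu$ and dualizing gives $j_!\mathcal L_\nu=j_{!*}\mathcal L_\nu$.

The adjunction map $j_!\mathcal L_\nu\to\mathcal N_\nu$ is nonzero, hence injective. Its cokernel is supported outside $T$, so it vanishes by Step 1.

**Step 3: the characteristic cycle.**

We use Ginzburg's theorem [G, Theorem 3.2]. If $\mathcal L$ is regular holonomic on the complement of a hypersurface $\{p=0\}$ in a smooth variety, then
$$\operatorname{CC}(j_*\mathcal L)=\lim_{\epsilon\to0}\big(\operatorname{CC}(\mathcal L)+\epsilon\,d\log p\big).$$
The limit is the intersection of the closure of the total family with $\epsilon=0$. We take $p=\prod x_i$.

Let $B$ have row space $L$. On $L^{-1}\times\mathbb C^E\times\mathbb C$ consider
$$\tilde g(x,z,\epsilon)=\sum_i(z_ix_i^2-\epsilon x_i)b_i.$$
Over each $S_F$, its zero set is a vector bundle of total dimension $n+1$. Let $\mathcal Y_F$ be the closure of this bundle, and put $C_F=\{\epsilon=0\}\cdot[\mathcal Y_F]$. Ginzburg's theorem says that $\operatorname{CC}(\mathcal N_\nu)=C_E$.

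To find the multiplicity of $\mathcal Y_F$ in $[\tilde g]$, eliminate $z_J$ as in the proof of (3). The remaining equations have initial forms $-\epsilon\sum_{i\notin F}x_i\bar b_i$, with $\epsilon$ a unit. They vanish only at the vertex of $(L/F)^{-1}$, because $\mathcal E_{L/F,-1}(\mathbf1)\ne0$ by Theorem B(2). (For $F=E$ no equations remain.) Lemma 3 and $(*)$ give
$$[\tilde g]=\sum_F\mu^+(M/F)[\mathcal Y_F].$$

Intersect this with $\epsilon=0$. By commutativity, the result is the cycle (3) for $k=2$, whose coefficients are given by Proposition 4. Doing the same for the restriction to each flat $H$, with the variables $z_{E\setminus H}$ free, we obtain
$$\sum_{F\le H}|\mu(F,H)|\,C_F=\sum_{F\le H}2^{\operatorname{rk}H-\operatorname{rk}F}|\mu(F,H)|\,[Y_F].$$

Multiply by $(-1)^{r-\operatorname{rk}H}$ and sum over $H$. The left side becomes $C_E$. On the right, the coefficient of $[Y_F]$ becomes
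$$(-1)^{r-\operatorname{rk}F}\sum_{H\ge F}2^{\operatorname{rk}H-\operatorname{rk}F}\mu(F,H)=(-2)^{r-\operatorname{rk}F}\chi_{M/F}(1/2).$$
In terms of the Tutte polynomial this is $2^{r-\operatorname{rk}F}T_{M/F}(1/2,0)$, which is positive because $M/F$ is loopless. The holonomic rank of $\mathcal M_\nu$ is the coefficient of its zero section $Y_\emptyset=\{x=0\}$.

**Step 4: arbitrary parameters.**

We use the following semicontinuity theorem [T, Theorem 1.2]. Suppose a finitely generated family of modules over the $n$-th Weyl algebra has a good filtration whose graded module is supported in $\Lambda\times(\text{parameter space})$. Here $\Lambda$ is a fixed finite union of $n$-dimensional varieties. Then each characteristic multiplicity of the fibres is Zariski upper semicontinuous.

The symbols of our generators do not depend on $\nu$, so this applies with $\Lambda=\bigcup_FY_F$. Nonresonant parameters are Zariski dense. Hence the coefficients from Step 3 are lower bounds for every $\nu$.

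The characteristic variety is therefore always the whole of $\{x\in L^{-1},\ zx^2\in L^\perp\}$. Removing the zero section and projecting to $z$ gives exactly $\{\mathcal E_{L,-2}=0\}$. ∎
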